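\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\setlist[enumerate,1]{label=\textup{(\thethm.\arabic*)}, ref=(\thethm.\arabic*), leftmargin=*}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\sHom}{\mathscr H\!om}
\newcommand{\C}{\mathbb C}
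\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\m}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title[Tangent sheaves of relative complete intersections]{The Lipman--Zariski and Herzog--Vasconcelos conjectures for relative complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex varieties whose tangent sheaf has finite projective dimension. We prove that this property descends along flat morphisms. If the fibres are local complete intersections, it forces the total space to be, analytically locally, the product of the base and a smooth factor. The singularities of the base are arbitrary.

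It follows that the Lipman--Zariski conjecture and the Herzog--Vasconcelos conjecture pass from a variety to every relative complete intersection over it. Both hold unconditionally at the singular points of a fibre over an isolated singularity. In particular, we obtain the Herzog--Vasconcelos conjecture for relative complete intersections over any surface. We also obtain the Lipman--Zariski conjecture for relative complete intersections over Du~Bois varieties and for abelian covers of $\Q$-factorial log canonical varieties.
\end{abstract}

\maketitle

\section{Introduction}

By the Jacobian criterion, a complex variety $X$ is smooth exactly where its sheaf of K\"ahler differentials is locally free. Dualizing loses information, and it is much less clear what the tangent sheaf $\sT_X = \sHom(\Omega^1_X, \sO_X)$ says about the singularities of $X$. The Lipman--Zariski conjecture \cite{Lip65} is the assertion that for every closed point $x \in X$,
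\begin{equation}\tag{LZ}\label{LZ}
  \sT_{X,x} \text{ is free} \quad\Longrightarrow\quad X \text{ is smooth at } x.
\end{equation}

There are two main approaches to this statement. The first works with the equations of $X$. It gives \eqref{LZ} for hypersurfaces \cite{SS72}, at the vertex of a cone \cite{Hoc77}, and for local complete intersections \cite{Kal11}. The second extends differential forms to a resolution of singularities. It gives \eqref{LZ} for varieties that are smooth in codimension two \cite{SvS85, Fle88}, for klt and log canonical varieties \cite{GKKP11, Dru14, GK14a}, and for potentially Du~Bois varieties \cite{GK14b}. Further restrictions on a two-dimensional counterexample are found in \cite{BG20, Cor26}.

A recent preprint \cite{OAI26} presents a singular normal surface with free tangent sheaf. Our proofs do not use it. It does suggest that the right problem is to determine which constructions can produce such singularities and which cannot.

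The same problem arises for the homological companion of \eqref{LZ}. This is the conjecture of Herzog and Vasconcelos \cite{Vas85, Her94} that
\begin{equation}\tag{HV}\label{HV}
  \pd \sT_{X,x} < \infty \quad\Longrightarrow\quad \sT_{X,x} \text{ is free}.
\end{equation}
The conjunction of \eqref{LZ} and \eqref{HV} is often called the strong Zariski--Lipman conjecture. In dimension at most two, \eqref{HV} follows from the Auslander--Buchsbaum formula. In higher dimension it has been established under additional homological hypotheses, see \cite{HM22, HM23, DHM24}. Hypersurfaces and rings of depth three are singled out in \cite{HM22} as the critical cases.

The most common way to build a new singularity from a given one is to adjoin variables and impose equations. Cyclic covers, conic bundles, Weierstra{\ss} fibrations and families of nodal curves all arise in this way. Over a singular base, the result is in general neither a local complete intersection nor Du~Bois, and it is often singular in codimension two. So neither of the two approaches applies.

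\begin{ques}\label{ques}
Can one obtain a new counterexample to \eqref{LZ} or \eqref{HV} as the total space of a flat family of complete intersections over a singular base?
\end{ques}

\noindent
We use the standard name for such families.

\begin{dfn}
A morphism of varieties $\pi\colon X \to Z$ is a \emph{relative complete intersection} if it is flat and its scheme-theoretic fibres are local complete intersections. The fibres may be non-reduced, and they may have dimension zero.
\end{dfn}

\noindent
Our main theorem answers Question~\ref{ques} in the negative, for every base.

\begin{thm}\label{thm:main}
Let $X$ be a complex variety and $x \in X$ a closed point with $\pd \sT_{X,x} < \infty$.
\begin{enumerate}
\item\label{main.1} If $\pi\colon X \to Z$ is a flat morphism of varieties and $z = \pi(x)$, then $\pd \sT_{Z,z} \le \pd \sT_{X,x}$.
\item\label{main.2} If moreover $\pi$ is a relative complete intersection of relative dimension $r$, then there is an isomorphism of analytic germs
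\[ (X,x) \simeq (Z,z) \times (\C^r, 0). \]
\item\label{main.3} If $X$ is cut out by a regular sequence of length $c$ in a variety $A$ with locally free tangent sheaf, then $\sT_{X,x}$ is free and $(A,x) \simeq (X,x) \times (\C^c,0)$.
\end{enumerate}
\end{thm}

The isomorphism in \ref{main.2} need not commute with $\pi$, as any ramified cover of smooth curves shows. Theorem~\ref{thm:precise} describes what happens to the morphism. For the two conjectures we obtain the following.

\begin{cor}[Relative complete intersections]\label{cor:rci}
Let $\pi\colon X \to Z$ be a relative complete intersection, $x \in X$ a closed point and $z = \pi(x)$.
\begin{enumerate}
\item\label{rci.1} If \eqref{HV} holds at $z$, then it holds at $x$. In particular it holds at $x$ whenever $\dim Z \le 2$.
\item\label{rci.2} If \eqref{LZ} holds at $z$, then it holds at $x$. In particular it holds at $x$ whenever $Z$ is potentially Du~Bois or smooth in codimension two.
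\item\label{rci.3} If $z$ is an isolated singular point of $Z$ and the fibre $X_z$ is singular at $x$, then $\pd \sT_{X,x} = \infty$.
\item\label{rci.4} Suppose that $X \subset Z \times \A^N$ is given by one equation $g(w) = f$, where $f$ is a function on $Z$ with $f \in \m_z^2$ and $0 \ne g \in (w_1, \dots, w_N)^2$ is a polynomial. Then $\pd \sT_{X,(z,0)} = \infty$.
\end{enumerate}
\end{cor}

There are also consequences for covers that are not flat.

\begin{cor}[Abelian covers]\label{cor:abelian}
Let $\pi\colon X \to Z$ be a finite Galois morphism of normal varieties with abelian Galois group, and assume that every component of the branch divisor is $\Q$-Cartier. Then \eqref{LZ} holds at a closed point $x \in X$ in each of the following cases.
\begin{enumerate}
\item\label{ab.1} $Z$ is log canonical.
\item\label{ab.2} $Z$ is a surface and $\pi(x)$ lies on the branch divisor.
\end{enumerate}
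\end{cor}

The hypothesis on the branch divisor is automatic if $Z$ is $\Q$-factorial, for instance a surface with rational singularities.

Statement \ref{rci.2} joins the two approaches described above. For $Z$ a point it is K\"allstr\"om's theorem \cite{Kal11}, which is the closest earlier result. For $\pi$ the identity it is the theorem of Graf and Kov\'acs \cite{GK14b}, respectively of Flenner \cite{Fle88}, and we use these two theorems to treat the base. Statements \ref{rci.3} and \ref{rci.4} need no such input. They apply even if $Z$ is itself a counterexample to one of the conjectures.

The hypotheses of Theorem~\ref{thm:main} are needed. The quotient map $\A^2 \to \A^2/\{\pm 1\}$ shows that \ref{main.1} fails without flatness. The surface of \cite{OAI26}, mapped to a point, shows that \ref{main.2} does not extend to Gorenstein fibres. In characteristic $p$, the singular hypersurface $xy = z^p$ has free tangent sheaf \cite{Lip65}.

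\begin{rem}
We do not prove \eqref{HV} for arbitrary varieties, and it remains open already in dimension three. Remark~\ref{rem:general} explains what our method gives in general.
\end{rem}

\subsection{Outline of proofs}

If $\sT_X$ has finite projective dimension, then $X$ is normal and $K_X$ is Cartier. Locally, vector fields are then the same as reflexive $(n-1)$-forms, where $n = \dim X$. Forms admit a trace under finite maps, and this gives \ref{main.1}.

Once \ref{main.1} is known, the cokernel $\sM$ of the Jacobian matrix of a relative complete intersection has finite projective dimension. Here the Jacobian matrix includes the derivatives along all vector fields of the base. On the other hand, $\sM$ is annihilated by the Nash ideal of $X$. The main point is Theorem~\ref{thm:annihilator}, which says that a sheaf with these two properties is zero.

To prove that theorem, we reduce to a sheaf supported at a point and compute its top Chern character in two ways. The Atiyah class represents it by K\"ahler forms. These pull back to a resolution, and the annihilation hypothesis shows that the resulting class vanishes. But a theorem of Kurano and Roberts says that the Chern character is positive. So $\sM = 0$, and \ref{main.2} and \ref{main.3} follow from the implicit function theorem.

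\subsection{Notation, definitions, and conventions}

The ground field is $\C$. A \emph{variety} is an integral separated scheme of finite type. We write $X_\reg$ and $X_\sing$ for the smooth and the singular locus, $\C(X)$ for the function field, and $(X,x)$ for the analytic germ at a closed point $x$. Projective dimensions of stalks are taken over the local ring. A coherent sheaf has \emph{finite projective dimension} if all of its stalks do. If one stalk has projective dimension $p < \infty$, then the sheaf has a free resolution of length $p$ on a neighbourhood of that point.

For $X$ normal of dimension $n$, with inclusion $i\colon X_\reg \to X$, we put $\Omega_X^{[q]} = i_* \Omega^q_{X_\reg}$ and $\omega_X = \Omega_X^{[n]}$. The dual of a coherent sheaf on $X$ is reflexive, so its sections extend across closed subsets of codimension at least two.

A vector field $v$ \emph{vanishes at $x$} if $v(\m_x) \subset \m_x$. For klt and log canonical singularities see \cite{KM98}. A variety is \emph{potentially Du~Bois} if locally it underlies a Du~Bois pair whose boundary is a proper closed subset \cite{GK14b}. This class contains all Du~Bois varieties.

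\subsection{The Nash ideal}

The following lemma is well known, cf.~\cite{Lip65, Pla80}.

\begin{lem}\label{lem:basic}
Let $X$ be a variety of dimension $n \ge 1$ such that $\sT_X$ has a finite free resolution. Then $X$ is normal, $\omega_X \simeq \sO_X$, and $\sT_X \simeq \Omega_X^{[n-1]}$.
\end{lem}

\begin{proof}
Let $\xi \in X$ be a point, not necessarily closed, whose local ring has depth one. Since $\sT_{X,\xi}$ is torsion-free, it is free by the Auslander--Buchsbaum formula. A variety with locally free tangent sheaf is normal \cite[Thm.~3]{Lip65}, so $\sO_{X,\xi}$ is a discrete valuation ring. By Serre's criterion, $X$ is normal.

Taking determinants in the resolution shows that $\det \sT_{X_\reg}$ is trivial, hence $\omega_X \simeq \sO_X$. Contraction with a generator of $\omega_X$ identifies the reflexive sheaves $\sT_X$ and $\Omega_X^{[n-1]}$ on $X_\reg$, hence on $X$.
\end{proof}

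Let $X$ be a normal variety of dimension $n$ with $\omega_X$ invertible. The \emph{Nash ideal} $\sJ_X \subset \sO_X$ is defined by
\[ \operatorname{im}\big(\Omega_X^n \to \omega_X\big) = \sJ_X \cdot \omega_X. \]
If $\sigma$ generates $\omega_X$, then $\sJ_X$ is locally generated by the functions $dg_1 \wedge \dots \wedge dg_n / \sigma$ with $g_i \in \sO_X$. It is the unit ideal on $X_\reg$.

\section{Two properties of the Nash ideal}

In this section we prove two statements that pull in opposite directions. The first says that the Nash ideal annihilates no nonzero sheaf of finite projective dimension. The second says that it annihilates the cokernel of every Jacobian matrix.

\begin{thm}[Annihilators of sheaves of finite projective dimension]\label{thm:annihilator}
Let $X$ be a normal variety with $\omega_X$ invertible, and let $\sM$ be a coherent sheaf of finite projective dimension on $X$. If $\sJ_X \cdot \sM = 0$, then $\sM = 0$.
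\end{thm}

The model for this result is the theorem of Scheja and Storch \cite{SS75} that the Jacobian determinant of a system of parameters is nonzero modulo the parameters. The idea of replacing the Jacobian determinant by a power of the Atiyah class goes back to Ang\'eniol and Lejeune-Jalabert \cite{ALJ89}.

\begin{thm}[Cokernels of Jacobian matrices]\label{thm:cokernel}
Let $X$ be a normal variety with $\omega_X$ invertible, embedded as a closed subscheme with ideal $\sI$ in a variety $A$. Then $\sJ_X$ annihilates the cokernel of the natural map
\[ \theta\colon \sHom(\Omega_A^1|_X, \sO_X) \longrightarrow \sHom(\sI/\sI^2, \sO_X). \]
\end{thm}

\subsection{Chern characters of complexes}\label{subsec:chern}

We recall the facts needed for Theorem~\ref{thm:annihilator}. Let $V$ be a projective variety of dimension $n$ and $\sF_\bullet$ a bounded complex of vector bundles on $V$. For a coherent sheaf $\sG$, the alternating sum of the traces defines a map
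\[ \tr\colon \Ext^n(\sF_\bullet, \sF_\bullet \otimes \sG) \longrightarrow H^n(V, \sG), \]
which is natural in $\sG$. The sequence of first-order principal parts of $\sF_\bullet$ defines the Atiyah class $\at(\sF_\bullet) \in \Ext^1(\sF_\bullet, \sF_\bullet \otimes \Omega_V^1)$. Put
\[ \gamma(\sF_\bullet) = \tr\big(\at(\sF_\bullet)^n\big) \in H^n(V, \Omega_V^n). \]
The class $\gamma(\sF_\bullet)$ commutes with pull-back along morphisms of $n$-dimensional projective varieties. If $V$ is smooth, it is a nonzero constant multiple of the Hodge class of $\ch_n(\sF_\bullet) = \sum_i (-1)^i \ch_n(\sF_i)$. For vector bundles this is due to Atiyah \cite{Ati57}. For complexes see \cite[\S10.1]{HL10} and, on singular spaces, \cite[\S\S3--4]{BF03}.

Now suppose that $\sF_\bullet$ is exact away from a closed point $x$. Then the degree of $\ch_n(\sF_\bullet) \cap [V]$ equals the degree of the Chern character localized at $x$ \cite[\S18.1]{Ful98}. The latter depends only on the homotopy type of the complex of free $\sO_{V,x}$-modules $\sF_{\bullet,x}$. It is called the \emph{Dutta multiplicity} of that complex.

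\begin{thm}[Kurano--Roberts \cite{KR00}]\label{thm:KR}
Let $R$ be an $n$-dimensional local ring that is a quotient of a regular local ring containing a field of characteristic zero. Let $0 \to F_n \to \dots \to F_0 \to 0$ be a complex of finite free $R$-modules whose homology is nonzero and of finite length. Then its Dutta multiplicity is positive. \qed
\end{thm}

\subsection{Proof of Theorem~\ref{thm:annihilator}}

Suppose that $\sM \ne 0$, and let $n = \dim X$. Since $\supp \sM \subset X_\sing$, we have $n \ge \dim \supp \sM + 2$. We derive a contradiction in four steps.

\subsubsection*{Step 1: Reduction to finite support}

We may assume that $X$ is affine and that $\omega_X$ is generated by a form $\sigma$. Suppose that $\dim \supp \sM > 0$, and let $H = \{t = 0\}$ be a general affine hyperplane section of $X$. By the Bertini theorems, $H$ is a normal variety, $H \cap X_\reg$ is smooth, and $H \cap X_\sing$ has codimension at least two in $H$. Moreover $H$ meets $\supp \sM$ and contains no associated point of $\sM$. So local free resolutions of $\sM$ restrict to free resolutions of $\sM|_H$. Thus $\sM|_H$ is a nonzero sheaf of finite projective dimension on $H$, with support of smaller dimension.

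On $H \cap X_\reg$, the residue $\sigma_H$ of $\sigma/t$ is a nowhere vanishing top form, so it generates $\omega_H$. For functions $g_2, \dots, g_n$ on $X$ we have
\[ \frac{(dg_2 \wedge \dots \wedge dg_n)|_H}{\sigma_H} = \frac{dt \wedge dg_2 \wedge \dots \wedge dg_n}{\sigma}\Big|_H. \]
Hence $\sJ_H \subset \sJ_X \cdot \sO_H$, and $\sJ_H$ annihilates $\sM|_H$. By induction we may assume that $\sM$ has finite support. After shrinking $X$, the support is a single point $x$.

Replace $X$ by a normal projective compactification and extend $\sM$ by zero. From now on, $\omega_X$ is only assumed to be invertible near $x$. Since $X$ is projective and $\sM$ has finite projective dimension, there is a finite resolution $\sF_\bullet \to \sM$ by vector bundles.

\subsubsection*{Step 2: The image of $\gamma(\sF_\bullet)$ in $H^n(X, \omega_X)$ is zero}

Consider the maps of complexes
\[ \sF_\bullet \otimes \Omega_X^n \xrightarrow{\ a\ } \sF_\bullet \otimes \omega_X \xrightarrow{\ b\ } \sM \otimes \omega_X. \]
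The map $b$ is a quasi-isomorphism. Near $x$ this holds because $\omega_X$ is invertible. Away from $x$ it holds because $\sF_\bullet$ is a bounded exact complex of vector bundles, hence locally split.

The image of $b \circ a$ is $\sJ_X \cdot (\sM \otimes \omega_X) = 0$. Therefore $a$ is zero in the derived category, and so is $a[n] \circ \at(\sF_\bullet)^n$. By naturality of the trace, $\gamma(\sF_\bullet)$ maps to zero in $H^n(X, \omega_X)$.

\subsubsection*{Step 3: Passing to a resolution}

Let $\rho\colon Y \to X$ be a resolution of singularities with $Y$ projective. K\"ahler forms pull back to $Y$, so the natural map $\Omega_X^n \to \omega_X$ factors as
\[ \Omega_X^n \longrightarrow \rho_* \omega_Y \subset \omega_X. \]
The quotient $\omega_X / \rho_* \omega_Y$ is supported in dimension at most $n-2$, so its $H^{n-1}$ vanishes. Hence $H^n(X, \rho_* \omega_Y) \to H^n(X, \omega_X)$ is injective. By Step~2, $\gamma(\sF_\bullet)$ maps to zero already in $H^n(X, \rho_* \omega_Y)$.

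The pull-back map $H^n(X, \Omega_X^n) \to H^n(Y, \omega_Y)$ factors through this group. We conclude that $\gamma(\rho^* \sF_\bullet) = \rho^* \gamma(\sF_\bullet) = 0$. As $Y$ is smooth, Section~\ref{subsec:chern} and the projection formula give
\[ \deg\big(\ch_n(\sF_\bullet) \cap [X]\big) = \deg\big(\ch_n(\rho^* \sF_\bullet) \cap [Y]\big) = 0. \]

\subsubsection*{Step 4: Positivity}

The left-hand side is the Dutta multiplicity of the minimal free resolution of $\sM_x$ over $\sO_{X,x}$. By the Auslander--Buchsbaum formula, this resolution is concentrated in degrees $0, \dots, n$. Its homology is the nonzero finite length module $\sM_x$. By Theorem~\ref{thm:KR} its Dutta multiplicity is positive, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:cokernel}}

Write $\theta\colon \sE \to \sN$ for the map in question. Both sheaves are reflexive, and $\ker \theta = \sT_X$. Over $X_\reg$ the conormal sequence is locally split exact, so $\theta$ is surjective there.

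We may assume that $A$ is affine and that $\omega_X$ has a generator $\sigma$. Let $g_1, \dots, g_n$ be functions on $A$, where $n = \dim X$, and put $j = (dg_1 \wedge \dots \wedge dg_n)|_X / \sigma$. Such elements generate $\sJ_X$, so it suffices to show that $j \sN \subset \operatorname{im} \theta$. Define vector fields $w_1, \dots, w_n$ on $X$ by
\[ w_i(h) \cdot \sigma = dg_1 \wedge \dots \wedge dg_{i-1} \wedge dh \wedge dg_{i+1} \wedge \dots \wedge dg_n. \]
By Cramer's rule, $j \, dh = \sum_i w_i(h) \, dg_i$ on $X_\reg$. Hence
\begin{equation}\tag{$*$}\label{eq:cramer}
  j v = \sum_{i=1}^n v(g_i) \, w_i \qquad \text{for all } v \in \sT_X.
\end{equation}

Regard sections of $\sE$ as derivations $D\colon \sO_A \to \sO_X$, and define an $\sO_X$-linear endomorphism $\alpha$ of $\sE$ by
\[ \alpha(D) = jD - \sum_{i=1}^n D(g_i) \, w_i. \]
Since $\theta(w_i) = 0$, we have $\theta \circ \alpha = j\theta$. By \eqref{eq:cramer}, $\alpha$ vanishes on $\ker \theta$. So over $X_\reg$ there is a map $\beta\colon \sN \to \sE$ with $\alpha = \beta \circ \theta$, and it satisfies $\theta \circ \beta = j \cdot \mathrm{id}_\sN$. By reflexivity, both $\beta$ and this identity extend to $X$. \qed

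\begin{rem}\label{rem:general}
Let $X$ be any variety with $0 < p = \pd \sT_{X,x} < \infty$. By \eqref{eq:cramer}, multiplication by $j$ on $\sT_X$ factors through a free sheaf. So $\sJ_X$ annihilates the nonzero module $\Ext^p(\sT_{X,x}, \sO_{X,x})$. By Theorem~\ref{thm:annihilator}, this module has infinite projective dimension.

If $\dim X = 3$, then $p = 1$, and the stalk of $\Omega_X^{[1]}$ is a second syzygy of this module. So \eqref{HV} holds for threefolds on which $\Omega_X^{[1]}$ has finite projective dimension. We do not know how to remove this hypothesis.
\end{rem}

\section{Proof of Theorem~\ref{main.1}}

We begin with a classical fact about the trace of differential forms.

\begin{lem}[Trace splitting]\label{lem:trace}
Let $\varphi\colon V \to W$ be a finite surjective morphism of normal varieties. Then $\Omega_W^{[q]}$ is a direct summand of $\varphi_* \Omega_V^{[q]}$ for every $q$.
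\end{lem}

\begin{proof}
The preimage of $W_\sing$ has codimension at least two, so pull-back defines a map $\varphi^*\colon \Omega_W^{[q]} \to \varphi_* \Omega_V^{[q]}$. For rational forms we have $\Omega^q_{\C(V)} = \C(V) \otimes_{\C(W)} \Omega^q_{\C(W)}$. The field trace therefore gives a $\C(W)$-linear map $\Tr\colon \Omega^q_{\C(V)} \to \Omega^q_{\C(W)}$ with $\Tr \circ \varphi^* = \deg \varphi \cdot \mathrm{id}$.

It remains to check that the trace of a reflexive form has no pole along a prime divisor of $W$. Over a small analytic neighbourhood of a general point of the divisor, $\varphi$ is a disjoint union of maps
\[ (u_1, u_2, \dots, u_n) \longmapsto (u_1^e, u_2, \dots, u_n). \]
For such a map, the trace of a holomorphic form pulls back to the sum of its translates under the $e$-th roots of unity. An invariant holomorphic form is a sum of terms $a \, du_I$ and $b \, u_1^{e-1} du_1 \wedge du_I$, where $1 \notin I$ and $a, b$ are invariant functions. So it is the pull-back of a holomorphic form.
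\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.1}]
Put $p = \pd \sT_{X,x}$, $n = \dim X$, $d = \dim Z$ and $r = n - d$. We may assume that $d \ge 1$. Shrink $X$ so that $\sT_X$ has a free resolution of length $p$. By Lemma~\ref{lem:basic}, $X$ is normal, $\omega_X \simeq \sO_X$ and $\Omega_X^{[n-1]} \simeq \sT_X$. Normality descends along faithfully flat maps, so after replacing $Z$ by the open set $\pi(X)$, also $Z$ is normal.

The fibre $X_z$ has dimension $r$ at $x$. Shrinking $X$ again, choose functions $t_1, \dots, t_r$ on $X$ that restrict to a system of parameters of $\sO_{X_z,x}$. Then
\[ \varphi = (\pi, t_1, \dots, t_r)\colon X \longrightarrow W = Z \times \A^r \]
is quasi-finite at $x$. By \cite[18.12.1]{EGA}, there are an \'etale neighbourhood $(W', w')$ of $\varphi(x)$ and an open subset $X' \subset X \times_W W'$ that is finite over $W'$ and has exactly one point $x'$ over $w'$, where $x'$ maps to $x$. Both $X'$ and $W'$ are normal of dimension $n$. Passing to the connected components of $x'$ and $w'$, we obtain a finite surjective morphism $X' \to W'$ of normal varieties.

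Consider the local rings
\[ R = \sO_{Z,z} \longrightarrow S = \sO_{W',w'} \longrightarrow B = \sO_{X',x'}. \]
Both $S$ and $B$ are faithfully flat over $R$. Write $\Omega_R^{[q]}$, $\Omega_S^{[q]}$ and $\Omega_B^{[q]}$ for the stalks of the sheaves of reflexive forms. Since $X' \to X$ is \'etale, $\Omega_B^{[n]} \simeq B$, and $\Omega_B^{[n-1]}$ has a resolution of length $p$ by free $B$-modules. So over $R$, the module $\Omega_B^{[n]}$ is flat and $\Omega_B^{[n-1]}$ has flat dimension at most $p$. By Lemma~\ref{lem:trace}, the same holds for their direct summands $\Omega_S^{[n]}$ and $\Omega_S^{[n-1]}$.

Flat pull-back preserves reflexivity, so the K\"unneth formula on $Z_\reg \times \A^r$ gives
\[ \Omega_S^{[n]} \simeq \Omega_R^{[d]} \otimes_R S, \qquad
   \Omega_S^{[n-1]} \simeq \big(\Omega_R^{[d-1]} \otimes_R S\big) \oplus \big(\Omega_R^{[d]} \otimes_R S\big)^{\oplus r}. \]
For any $R$-module $M$ we have $\Tor_i^R(M \otimes_R S, \C) = \Tor_i^R(M, \C) \otimes_R S$. By faithful flatness, $\Omega_R^{[d]}$ is free and $\pd \Omega_R^{[d-1]} \le p$. Contraction with a generator of $\Omega_R^{[d]}$ identifies $\sT_{Z,z}$ with $\Omega_R^{[d-1]}$, and the claim follows.
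\end{proof}

\section{Preparation for the proofs of Theorem~\ref{main.2} and~\ref{main.3}}

\subsection{Transversality}

The two properties of the Nash ideal combine as follows.

\begin{prp}[Surjectivity of the Jacobian matrix]\label{prp:surjective}
Let $X$ be a variety cut out by a regular sequence $f_1, \dots, f_c$ in a variety $A$, and put $\sE = \sHom(\Omega_A^1|_X, \sO_X)$. If $\sT_{X,x}$ and $\sE_x$ have finite projective dimension over $\sO_{X,x}$, then the sequence
\[ 0 \longrightarrow \sT_X \longrightarrow \sE \xrightarrow{\ \theta\ } \sO_X^{\oplus c} \longrightarrow 0, \qquad \theta(D) = \big(D(f_1), \dots, D(f_c)\big), \]
is exact near $x$.
\end{prp}

\begin{proof}
This is clear if $X$ is a point, so let $\dim X \ge 1$. Shrink $A$ so that $\sT_X$ and $\sE$ have finite free resolutions. By Lemma~\ref{lem:basic}, $X$ is normal and $\omega_X$ is invertible. The conormal sheaf of $X$ is free on $f_1, \dots, f_c$. Dualizing the conormal sequence gives an exact sequence
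\[ 0 \longrightarrow \sT_X \longrightarrow \sE \xrightarrow{\ \theta\ } \sO_X^{\oplus c} \longrightarrow \sM \longrightarrow 0. \]
Its first three terms have finite projective dimension, hence so does $\sM$. By Theorem~\ref{thm:cokernel} we have $\sJ_X \cdot \sM = 0$, and Theorem~\ref{thm:annihilator} gives $\sM = 0$.
\end{proof}

\subsection{Splitting off smooth factors}

If a holomorphic vector field on a reduced germ $(V,0)$ does not vanish at $0$, then $(V,0) \simeq (V',0) \times (\C,0)$ for some germ $V'$, see \cite{Ros63} or \cite[2.12]{Fis76}. In particular, all vector fields vanish at an isolated singular point.

Call a germ \emph{unsplit} if all holomorphic vector fields on it vanish at the base point. By induction on the dimension, every reduced germ is the product of an unsplit germ and a smooth germ.

\begin{lem}[Transversal sections]\label{lem:product}
Let $(A,x) = (A_0,0) \times (\C^s,0)$ with $(A_0,0)$ unsplit, and let $f_1, \dots, f_c$ be holomorphic functions vanishing at $x$. Suppose that there are vector fields $v_1, \dots, v_c$ on $(A,x)$ with $\det\big(v_i(f_k)\big)(x) \ne 0$. Then $s \ge c$, and the germ defined by $f_1, \dots, f_c$ is isomorphic to $(A_0,0) \times (\C^{s-c},0)$.
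\end{lem}

\begin{proof}
Let $u_1, \dots, u_s$ be coordinates on $\C^s$. If $v$ is a vector field on $A$, then $h \mapsto v(h)|_{A_0 \times \{0\}}$, for $h \in \sO_{A_0,0}$, is a vector field on $A_0$. It vanishes at $0$ by assumption. Hence the value of $v$ at $x$ is a linear combination of the $\partial/\partial u_l$.

It follows that the matrix $(\partial f_k / \partial u_l)(x)$ has rank $c$. Say its first $c$ columns are independent. Embed $A_0 \subset \C^m$ and extend the $f_k$ to $(\C^m \times \C^s, 0)$. By the inverse function theorem,
\[ (a, u) \longmapsto \big(a, f_1(a,u), \dots, f_c(a,u), u_{c+1}, \dots, u_s\big) \]
is an automorphism of this germ over $\C^m$. It restricts to an automorphism of $(A,x)$ that carries $\{f_1 = \dots = f_c = 0\}$ to $\{u_1 = \dots = u_c = 0\}$.
\end{proof}

\section{Proof of Theorem~\ref{main.2}}

Let $\pi\colon X \to Z$ be a relative complete intersection of relative dimension $r$. Near $x$, we can write $X$ as the closed subscheme of an open set $A \subset Z \times \A^N$ defined by a regular sequence $f_1, \dots, f_c$, where $c = N - r$ \cite[\S19.3]{EGA}. We prove the following sharper form of \ref{main.2}.

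\begin{thm}\label{thm:precise}
Fix any such presentation and suppose that $\pd \sT_{X,x} < \infty$. Then differentiating the $f_k$ along $Z$ and along $\A^N$ gives an exact sequence
\begin{equation}\label{eq:jacobian}
0 \longrightarrow \sT_X \longrightarrow \pi^* \sT_Z \oplus \sO_X^{\oplus N} \longrightarrow \sO_X^{\oplus c} \longrightarrow 0
\end{equation}
near $x$. Moreover, $(X,x) \simeq (Z,z) \times (\C^r,0)$.
\end{thm}

\begin{proof}
We have $\Omega_A^1|_X = \pi^* \Omega_Z^1 \oplus \sO_X^{\oplus N}$. Since $\pi$ is flat, dualizing commutes with $\pi^*$, and so
\[ \sE = \sHom(\Omega_A^1|_X, \sO_X) = \pi^* \sT_Z \oplus \sO_X^{\oplus N}. \]
By \ref{main.1}, $\sT_{Z,z}$ has a finite free resolution. By flatness, it pulls back to a finite free resolution of $(\pi^* \sT_Z)_x$. Thus Proposition~\ref{prp:surjective} applies, and \eqref{eq:jacobian} is exact.

Near $x$, the sheaf $\sE$ is generated by restrictions of vector fields on $A$. By \eqref{eq:jacobian} there are therefore vector fields $v_1, \dots, v_c$ on $(A,x)$ with $\det\big(v_i(f_k)\big)(x) \ne 0$. Write $(Z,z) \simeq (Z_0,0) \times (\C^s,0)$ with $(Z_0,0)$ unsplit. Then $(A,x) \simeq (Z_0,0) \times (\C^{s+N},0)$, and Lemma~\ref{lem:product} yields
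\[ (X,x) \simeq (Z_0,0) \times (\C^{s+N-c},0) \simeq (Z,z) \times (\C^r,0). \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{main.3}}

By Lemma~\ref{lem:basic} we may assume that $X$ is normal. Since $X$ is cut out by a regular sequence, $A$ is smooth along $X_\reg$. So the natural map
\[ \sT_A|_X \longrightarrow \sE = \sHom(\Omega_A^1|_X, \sO_X) \]
is an isomorphism over $X_\reg$. Its source is locally free and its target is reflexive, hence it is an isomorphism on $X$.

By Proposition~\ref{prp:surjective}, near $x$ the sheaf $\sT_X$ is the kernel of a surjection of vector bundles $\sT_A|_X \to \sO_X^{\oplus c}$. Thus $\sT_{X,x}$ is free. Write $(A,x) \simeq (A_0,0) \times (\C^s,0)$ with $(A_0,0)$ unsplit. The surjection provides the vector fields required in Lemma~\ref{lem:product}. Hence $(X,x) \simeq (A_0,0) \times (\C^{s-c},0)$, and so $(A,x) \simeq (X,x) \times (\C^c,0)$. \qed

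\section{Proof of Corollary~\ref{cor:rci}}

For \ref{rci.1}, suppose that $\pd \sT_{X,x} < \infty$. By \ref{main.1} and \eqref{HV} at $z$, the module $\sT_{Z,z}$ is free. The sequence \eqref{eq:jacobian} splits at $x$, so $\sT_{X,x}$ is free. If $\dim Z \le 2$, then \eqref{HV} holds at $z$: by Lemma~\ref{lem:basic} we may assume that $Z$ is normal, and then $\sT_{Z,z}$ has maximal depth.

For \ref{rci.2}, suppose that $\sT_{X,x}$ is free. Then $\sT_{Z,z}$ is free by \ref{main.1}, so $Z$ is smooth at $z$. By \ref{main.2}, $X$ is smooth at $x$. Statement \eqref{LZ} holds for potentially Du~Bois varieties by \cite[Cor.~1.5]{GK14b}, and for varieties that are smooth in codimension two by \cite{Fle88}.

For \ref{rci.3}, suppose that $\pd \sT_{X,x} < \infty$. All vector fields on $Z$ vanish at the isolated singular point $z$. So the map $\pi^* \sT_Z \to \sO_X^{\oplus c}$ in \eqref{eq:jacobian} is zero modulo $\m_x$. Hence the Jacobian matrix of the $f_k$ with respect to the coordinates of $\A^N$ has rank $c$ at $x$. This means that $X_z$ is smooth at $x$, contrary to the assumption.

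In \ref{rci.4}, the equation $g - f$ lies in the square of the maximal ideal of $(z,0)$. So all of its derivatives vanish at that point, and \eqref{eq:jacobian} is not exact on the right. By Theorem~\ref{thm:precise}, the projective dimension is infinite. \qed

\section{Proof of Corollary~\ref{cor:abelian}}

Assume that $\sT_{X,x}$ is free, and put $z = \pi(x)$. We replace $\pi$ by a relative complete intersection, using covers that are \'etale in codimension one.

\subsubsection*{Step 1: A cover of $Z$}

Let $D_1, \dots, D_k$ be the components of the branch divisor, with ramification indices $e_i \ge 2$. After shrinking $Z$ around $z$, there are an integer $m \ge 1$ and functions $b_i$ on $Z$ with $\divi(b_i) = mD_i$.

Let $\nu$ be the exponent of the Galois group. By Kummer theory, $\C(X)$ is generated over $\C(Z)$ by finitely many elements $y_l \ne 0$ with $g_l = y_l^\nu \in \C(Z)$. Put $a_{li} = \ord_{D_i}(g_l)$. Then $\nu$ divides $a_{li} e_i$. It also divides the order of $g_l$ along every prime divisor other than the $D_i$.

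In an algebraic closure of $\C(X)$, choose elements $w_i$ with $w_i^{m e_i} = b_i$, and set
\[ h_i = w_i^{e_i}, \qquad u_l = y_l \prod_{i} w_i^{-a_{li} e_i / \nu}. \]
The divisor of $h_i^m = b_i$ is divisible by $m$. The divisor of $u_l^{m\nu} = g_l^m \prod_i b_i^{-a_{li}}$ is divisible by $m\nu$. Hence the normalization $Z'$ of $Z$ in the field $\C(Z)(h_i, u_l)$ is \'etale over $Z$ in codimension one. In particular, the divisors of the functions $h_i$ on $Z'$ are reduced, and no two of them share a component.

\subsubsection*{Step 2: A cover of $X$}

Let
\[ X' = \{ w_1^{e_1} = h_1, \ \dots, \ w_k^{e_k} = h_k \} \subset Z' \times \A^k. \]
This scheme is finite and flat over $Z'$ with complete intersection fibres, so it satisfies Serre's condition $S_2$. At a codimension one point of $Z'$, at most one $h_i$ vanishes, and then it is a uniformizer. So $X'$ is regular in codimension one, hence normal. It is irreducible by Eisenstein's criterion, applied successively at divisors over $D_1, \dots, D_k$.

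The function field $\C(X') = \C(Z)(w_i, u_l)$ contains the $y_l$, so there is a finite surjective morphism $X' \to X$ over $Z$. Both $X'$ and $X$ have ramification index $e_i$ over $D_i$ and are unramified over all other prime divisors of $Z$. Thus $X' \to X$ is \'etale in codimension one. Over the locus where $\sT_X$ is locally free, its pull-back therefore agrees with $\sT_{X'}$.

\subsubsection*{Step 3: Conclusion}

Let $x' \in X'$ be any point over $x$, with image $z' \in Z'$. By Step~2, $\sT_{X',x'}$ is free. By \ref{main.1} and \ref{main.2}, $\sT_{Z',z'}$ is free and $(X',x') \simeq (Z',z')$.

We claim that $Z'$ is smooth at $z'$. In case \ref{ab.1}, $Z'$ is log canonical by \cite[Prop.~5.20]{KM98}, and \eqref{LZ} holds for log canonical varieties \cite{Dru14, GK14a}. In case \ref{ab.2}, some $h_i$ vanishes at $z'$, so the fibre of $X' \to Z'$ is non-reduced at $x'$. A singular point of the normal surface $Z'$ is isolated, so the claim follows from \ref{rci.3}.

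Thus $X'$ is smooth at every point over $x$, hence over a neighbourhood of $x$. By \cite[Prop.~5.20]{KM98}, $X$ is klt near $x$. Since \eqref{LZ} holds for klt varieties \cite[Thm.~6.1]{GKKP11}, $X$ is smooth at $x$. \qed

\end{document}
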